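\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Exp}[1]{\langle #1\rangle}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\muc}{\mu_{\mathrm{c}}}
\newcommand{\vep}{\varepsilon}
\newcommand{\vphi}{\varphi}

\title{A maximum principle for the two-point function\\ of the $\vphi^4$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Sakai's theorem on the weakly coupled lattice
$\vphi^4$ model in dimensions $d>4$.  The theorem provides a linear
Schwinger-Dyson equation for the two-point function, the critical point up to
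$O(\lambda^2)$, and the $|x|^{2-d}$ asymptotics at criticality.  Our proof uses
no lace expansion and no random-walk or random-current representation of the
model.  When the mass is allowed to vary from site to site, the Schwinger-Dyson
equation becomes a first-order differential equation with a maximum principle.
That principle gives a pointwise bound on the inverse of the two-point function.
\end{abstract}

\tableofcontents

\section{Introduction and the main results}
The lattice $\vphi^4$ model is a Gaussian field perturbed by a quartic potential
at each site.  Above four dimensions the perturbation should not change the
critical behavior, so the critical two-point function should decay like the
Green function of a random walk.  The difficulty is that the equation for the
two-point function, the Schwinger-Dyson equation, contains a four-spin
expectation and is therefore not closed.  Reflection positivity and correlation
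inequalities give mean-field bounds \cite{a82,f82,ffs92}, but not an asymptotic
formula.

Sakai \cite{s15} obtained the asymptotic formula at weak coupling by showing that
the four-spin term is the convolution of the two-point function with a kernel
that decays like $|x|^{-3(d-2)}$.  He approximates the model by Ising models
\cite{sg73} and applies the Ising lace expansion \cite{s07}, whose diagrammatic
bounds were later corrected in \cite{s22}.  Brydges, Helmuth and Holmes
\cite{bhh21} found a second proof of the asymptotics, for finite-range couplings
and spins with one or two components.  They start from the random-walk
representation \cite{bfs82} and develop a continuous-time version of the lace
expansion of Brydges and Spencer \cite{bs85}.  The passage from the kernel to the
two-point function has been simplified in \cite{bhk18,sl22,ls24}, where the bound
on the kernel is an input.  More recently, Duminil-Copin, Markar, Panis and Slade
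\cite{dmps26} proved an upper bound of order $|x|^{2-d+\vep}$ without the lace
expansion.  Their method does not give the asymptotic formula.

In this paper we bound the kernel without expanding it.  We define it directly,
by inverting the covariance matrix in finite volume.  A maximum principle then
shows that a suitable norm $M$ satisfies $M\le O(1)+O(\lambda)M$.  This one
inequality replaces the derivation of the lace expansion, the diagrammatic bounds
at all orders, and the proof of convergence.  Apart from elementary Fourier
analysis, we quote only the Griffiths and Lebowitz inequalities and the
asymptotics of the Green function of simple random walk.

Several ingredients come from earlier work.  Site-dependent masses are the basis
of \cite{bfs82}, and the closest precursor of our argument is \cite{bhh21}, which
expands the same family of two-point functions.  The operator in
Section~\ref{ss:SD} corresponds to the generator of a walk together with its
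local time, used by Bauerschmidt, Helmuth and Swan \cite{bhs21} to derive
isomorphism theorems.  A maximum principle for a different equation is used in
\cite{abbd26} to prove correlation inequalities.  The bootstrap in
Section~\ref{ss:bound} is standard \cite{hhs03}, and the Fourier estimate there
follows Slade \cite{sl22} and Liu and Slade \cite{ls24}; we prove the case we
need.  To our knowledge, what is new is the closed estimate in
Section~\ref{ss:inverse} and its derivation from a maximum principle.

\subsection{The $\vphi^4$ model}
Let $d>4$, let $o$ be the origin of $\Zd$, and set
\begin{align}
\delta(x)=\delta_{o,x},&&g(x)=(|x|\vee1)^{2-d}.
\end{align}
A function on $\Zd$ is $\Zd$-symmetric if it is invariant under permutations and
sign changes of the coordinates.  We fix a coupling $J:\Zd\to[0,\infty)$ such
that
\begin{enumerate}[(J1)]
\item $J$ is $\Zd$-symmetric and $J(o)=0$,
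\item $\sup_xJ(x)/g(x)^3<\infty$,
\item the support of $J$ generates $\Zd$.
\end{enumerate}
Let $\hat J=\sum_xJ(x)$ and $V=\sum_x|x|^2J(x)/\hat J$.  Both are finite, since
$3(d-2)>d+2$.

For a finite set $\Lambda\subset\Zd$, $\mu\in\mR$ and $\lambda\ge0$, the
Hamiltonian is
\begin{align}
H_\Lambda(\vphi)=-\frac12\sum_{u,v\in\Lambda}J(u-v)\vphi_u\vphi_v
 +\sum_{v\in\Lambda}\Big(\frac\mu2\vphi_v^2+\frac\lambda{4!}\vphi_v^4\Big)
 \qquad[\vphi\in\mR^\Lambda],
\end{align}
with the restriction $\mu\ge\hat J$ when $\lambda=0$.  Let $G_{\mu,\Lambda}(x,y)$
be the expectation of $\vphi_x\vphi_y$ under the probability measure proportional
to $e^{-H_\Lambda(\vphi)}\,\mathrm{d}\vphi$.  By the Griffiths inequalities,
recalled in Section~\ref{ss:SD}, it is nonnegative, nondecreasing in $\Lambda$
and nonincreasing in $\mu$.  Hence the limit
\begin{align}
G_\mu(y-x)=\Exp{\vphi_x\vphi_y}_\mu=\lim_{\Lambda\uparrow\Zd}G_{\mu,\Lambda}(x,y)
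\end{align}
exists in $[0,\infty]$, depends only on $y-x$, and is $\Zd$-symmetric.  The
susceptibility and the critical point are
\begin{align}
\chi_\mu=\sum_{x\in\Zd}G_\mu(x),&&\muc=\inf\{\mu:\chi_\mu<\infty\}.
\end{align}

\subsection{The main result}
Constants, including those in $O(\cdot)$, depend only on $d$ and $J$ unless we
say otherwise.  Let $a_d=\frac d2\Gamma(\frac{d-2}2)\pi^{-d/2}$.

\begin{thm}\label{thm:main}
Let $d>4$.  There is a $\lambda_0=\lambda_0(d,J)>0$ with the following
properties.  If $\lambda\in[0,\lambda_0]$, then $\muc$ is finite, and for every
$\mu>\muc$ there is a function $\Phi_\mu$ on $\Zd$ such that
\begin{gather}
\Phi_\mu(x)=\Exp{\vphi_o^2}_\mu\,\delta_{o,x}
 +\frac{O(\lambda)}{(|x|\vee1)^{3(d-2)}}\qquad\text{uniformly in }\mu>\muc,
 \label{eq:Phi}\\
-\sum_vJ(v)\Exp{\vphi_v\vphi_x}_\mu+\mu\Exp{\vphi_o\vphi_x}_\mu
 +\frac\lambda2\sum_v\Phi_\mu(v)\Exp{\vphi_v\vphi_x}_\mu=\delta_{o,x}.
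 \label{eq:LSD}
\end{gather}
Moreover,
\begin{align}\label{eq:muc}
\muc=\hat J-\frac\lambda2\Exp{\vphi_o^2}_{\muc}+O(\lambda^2),
\end{align}
and there is an $A=\hat JV+O(\lambda^2)$ such that, as $|x|\to\infty$,
\begin{align}\label{eq:asy}
\Exp{\vphi_o\vphi_x}_{\muc}=\frac{a_d}{A|x|^{d-2}}+O(|x|^{1-d}).
\end{align}
\end{thm}

\begin{rmk}
\begin{enumerate}[(a)]
\item
This is \cite[Theorem~1.1]{s15}.  The error in \eqref{eq:asy} is stated there as
$O(|x|^{\kappa-d})$ for some $\kappa<2$, and we obtain $\kappa=1$.  Condition
(J2) is weaker than the assumption in \cite{s15} that $J$ has all moments.
Condition (J3) is implicit in \cite{s15}.  Without it, the two-point function
vanishes off a proper subgroup of $\Zd$ and \eqref{eq:asy} fails.
\item
If $\lambda=0$, then $\muc=\hat J$ and $G_\mu=\sum_{n\ge0}\mu^{-n-1}J^{*n}$, so
\eqref{eq:Phi}--\eqref{eq:muc} hold with $\Phi_\mu=G_\mu(o)\delta$.  Formula
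\eqref{eq:asy} is then Proposition~\ref{prp:Fourier} below with
$F=\hat J\delta-J$.  From now on we assume $\lambda>0$.
\item
The idea of the proof is as follows.  Let $G^t$ be the finite-volume covariance
matrix when the mass at $x$ is $\mu+t_x$.  The four-spin term in the
Schwinger-Dyson equation can be expressed through $\partial G^t/\partial t_x$.
To factorize that term we need to control $R^t=G^t(G^0)^{-1}$, in which the last
propagator has been removed.  The Schwinger-Dyson operator acts only on $t$ and
on the first matrix index.  It therefore applies to $R^t$ just as it does to
$G^t$, and its maximum principle bounds $R^t$ although $(G^0)^{-1}$ has entries
of both signs.
\end{enumerate}
\end{rmk}

\subsection{Organization}
Section~\ref{s:mass} introduces the site-dependent masses and proves the maximum
principle and a few a priori bounds.  Section~\ref{s:proof} contains the estimate
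on the inverse of the two-point function and the proof of
Theorem~\ref{thm:main}.

\section{The model with site-dependent masses}\label{s:mass}
In this section we rewrite the Schwinger-Dyson equation as a differential
equation in the masses (Section~\ref{ss:SD}), prove a maximum principle for it
(Section~\ref{ss:MP}), and record how the two-point function depends on $\mu$
(Section~\ref{ss:basics}).  Here $\lambda$ need not be small.

\subsection{The Schwinger-Dyson equation}\label{ss:SD}
Fix $\mu\in\mR$ and a finite $\Lambda$.  For $t\in T=[0,\infty)^\Lambda$, let
$\Exp{\cdot}^t$ be the expectation for the Hamiltonian
$H_\Lambda(\vphi)+\frac12\sum_xt_x\vphi_x^2$, and let
\begin{align}
G^t(x,y)=\Exp{\vphi_x\vphi_y}^t.
\end{align}
This is a smooth function of $t$, and $G^0=G_{\mu,\Lambda}$.  We write
$\partial_u$ for the derivative with respect to the mass at $u$, and
$|t|=\sum_xt_x$.

We use the following classical inequalities, valid for ferromagnetic couplings
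and arbitrary site-dependent masses \cite{l74,sg73,ffs92}.  The Griffiths
inequalities state that $\Exp{P}^t\ge0$ and $\Exp{PQ}^t\ge\Exp{P}^t\Exp{Q}^t$
whenever $P$ and $Q$ are products of spins.  The Lebowitz inequality states that,
for any four sites, not necessarily distinct,
\[
\Exp{\vphi_x\vphi_y\vphi_u\vphi_v}^t\le
 G^t(x,y)G^t(u,v)+G^t(x,u)G^t(y,v)+G^t(x,v)G^t(y,u).
\]
Since
\begin{align}\label{eq:dG}
-2\,\partial_uG^t(x,y)=\Exp{\vphi_x\vphi_y\vphi_u^2}^t-G^t(x,y)\,G^t(u,u),
\end{align}
they imply
\begin{align}\label{eq:corr}
0\le G^t(x,y)\le G^0(x,y),&&0\le-\partial_uG^t(x,y)\le G^t(x,u)\,G^t(u,y).
\end{align}

Integration by parts in $\vphi_x$ gives the Schwinger-Dyson equation
\begin{align}\label{eq:SD}
(\mu+t_x)G^t(x,y)-\sum_{v\in\Lambda}J(x-v)G^t(v,y)
 +\frac\lambda6\Exp{\vphi_x^3\vphi_y}^t=\delta_{x,y}.
\end{align}
The four-spin expectation is the one in \eqref{eq:dG} with $u=x$.  Let
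\begin{align}
a=\frac\lambda3,&&m^t(x)=\mu+t_x+\frac a2G^t(x,x).
\end{align}
For each $t\in T$, define an operator on functions $f(s,x)$ on $T\times\Lambda$
by
\begin{align}\label{eq:L}
(L^tf)(s,x)=m^{t+s}(x)f(s,x)-\sum_{v\in\Lambda}J(x-v)f(s,v)
 -a\frac{\partial f}{\partial s_x}(s,x).
\end{align}
All functions to which we apply $L^t$ are continuously differentiable in $s$ up
to the boundary of $T$.  By \eqref{eq:dG}, equation \eqref{eq:SD} at $t+s$ reads
\begin{align}\label{eq:LG}
L^t\big[G^{t+s}(x,y)\big]=\delta_{x,y}.
\end{align}
Here and below $L^t$ acts on the variables $(s,x)$, and all other variables are
parameters.

\subsection{The maximum principle}\label{ss:MP}
\begin{lmm}\label{lmm:MP}
If $f$ is bounded below and $L^tf\ge0$ on $T\times\Lambda$, then $f\ge0$.
\end{lmm}

\begin{proof}
Let $\eta=\frac12(|\mu|+\hat J)^{-1}$ and
$h(s,x)=\eta+\sum_{y\in\Lambda}G^{t+s}(x,y)$.  By \eqref{eq:corr}, $h$ is bounded
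and $h\ge\eta$.  By \eqref{eq:LG} and $m^{t+s}\ge\mu$, we have
$L^th\ge1+\eta(\mu-\hat J)\ge\frac12$.  Thus, for small $\vep>0$, the function
$w=e^{\vep|s|}h$ satisfies
\[
L^tw=e^{\vep|s|}(L^th-a\vep h)>0.
\]
Suppose that $f$ is negative somewhere.  Since $f$ is bounded below and
$w\to\infty$ as $|s|\to\infty$, the ratio $f/w$ attains a minimum $-c<0$ at some
point $(s,x)$.  The function $f+cw$ is nonnegative and vanishes there, so its
derivative in $s_x$ at that point is nonnegative, even if $s_x=0$.  Now
\eqref{eq:L} gives $L^t(f+cw)(s,x)\le0$, which contradicts $L^tf\ge0$ and
$L^tw>0$.
\end{proof}

We apply this in the following form.  The factor $a$ in the last term of
\eqref{eq:comp} is the small parameter of the proof.

\begin{lmm}\label{lmm:comp}
Let $\alpha:\Lambda\to[0,\infty)$ and $\beta:\Lambda^2\to[0,\infty)$.  If $f$ is
bounded and
\[
|(L^tf)(s,x)|\le\alpha(x)+\sum_vs_v\,\beta(v,x)
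 \qquad[(s,x)\in T\times\Lambda],
\]
then
\begin{align}\label{eq:comp}
|f(0,x)|\le\sum_zG^0(x,z)\,\alpha(z)+a\sum_{v,z}G^0(x,v)\,G^0(v,z)\,\beta(v,z).
\end{align}
\end{lmm}

\begin{proof}
By \eqref{eq:LG} and \eqref{eq:corr},
\begin{align*}
&L^t\big[s_vG^{t+s}(x,z)+aG^{t+s}(x,v)\,G^0(v,z)\big]\\
&\qquad=s_v\delta_{x,z}+a\delta_{x,v}\big(G^0(v,z)-G^{t+s}(v,z)\big)
 \ge s_v\delta_{x,z}.
\end{align*}
Therefore the nonnegative function
\[
U(s,x)=\sum_zG^{t+s}(x,z)\,\alpha(z)
 +\sum_{v,z}\big(s_vG^{t+s}(x,z)+aG^{t+s}(x,v)\,G^0(v,z)\big)\beta(v,z)
\]
satisfies $L^t(U\pm f)\ge0$.  Lemma~\ref{lmm:MP} gives $|f|\le U$.  Set $s=0$ and
use $G^t\le G^0$.
\end{proof}

\subsection{Basic properties of the two-point function}\label{ss:basics}
Let $\bar G_\mu=\sup_xG_\mu(x)/g(x)$.  The triangle inequality gives
\begin{align}\label{eq:triangle}
g(x-v)\wedge g(v-y)\le2^{d-2}g(x-y)\qquad[x,y,v\in\Zd].
\end{align}

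\begin{lmm}\label{lmm:basics}
\begin{enumerate}[(i)]
\item
If $\mu>\hat J$, then $G_\mu\le\sum_{n\ge0}\mu^{-n-1}J^{*n}$.  In particular,
$\muc\le\hat J$.
\item
If $\muc<\mu'<\mu$ and $(\mu-\mu')\chi_{\mu'}\le2^{-d}$, then
$\bar G_{\mu'}\le2\bar G_\mu$.
\item
If $\muc>-\infty$, then $\chi_\mu\to\infty$ as $\mu\downarrow\muc$.
\end{enumerate}
\end{lmm}

\begin{proof}
(i) Drop the nonnegative four-spin term from \eqref{eq:SD} at $t=0$, iterate the
resulting inequality, and let $\Lambda\uparrow\Zd$.

(ii) Summing \eqref{eq:corr} over $u$, we obtain
\begin{align}\label{eq:dmu}
0\le-\frac{\mathrm{d}}{\mathrm{d}\mu}G_{\mu,\Lambda}(x,y)
 \le\sum_{u\in\Lambda}G_{\mu,\Lambda}(x,u)\,G_{\mu,\Lambda}(u,y).
\end{align}
Let $b_\mu=\max_{x,y\in\Lambda}G_{\mu,\Lambda}(x,y)/g(x-y)$, which is finite and
increases to $\bar G_\mu$ as $\Lambda\uparrow\Zd$.  By \eqref{eq:triangle}, one
of the two factors in each summand is at most $2^{d-2}b_\mu g(x-y)$, so the sum
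is at most $2^{d-1}\chi_\mu b_\mu g(x-y)$.  Integration over $[\mu',\mu]$ and
monotonicity give $b_{\mu'}\le b_\mu+\frac12b_{\mu'}$.  Hence
$b_{\mu'}\le2\bar G_\mu$ for every $\Lambda$.

(iii) The function $\chi_{\mu,\Lambda}=\max_x\sum_yG_{\mu,\Lambda}(x,y)$ is
locally Lipschitz in $\mu$.  By \eqref{eq:dmu}, its derivative is bounded in
absolute value by $\chi_{\mu,\Lambda}^2$ almost everywhere.  So
$1/\chi_{\mu,\Lambda}$ is $1$-Lipschitz on $\mR$, and so is its limit
$1/\chi_\mu$, which vanishes for $\mu<\muc$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}
We first show that a bound on $\bar G_\mu$ implies
\eqref{eq:Phi}--\eqref{eq:LSD} (Section~\ref{ss:inverse}).  We then use this
implication to bound $\bar G_\mu$ for all $\mu>\muc$ (Section~\ref{ss:bound}),
and finally let $\mu\downarrow\muc$ (Section~\ref{ss:final}).

\subsection{The inverse of the two-point function}\label{ss:inverse}
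We need one convolution bound, which is standard (cf.\ \cite{hhs03,s15}).  By
\eqref{eq:triangle},
\[
g(x-v)g(v-y)\le2^{d-2}g(x-y)\big(g(x-v)+g(v-y)\big).
\]
Since $d>4$, the constant $B=4^{d-1}\sum_xg(x)^2\ge1$ is finite, and the Schwarz
inequality gives
\begin{align}\label{eq:conv}
\sum_{v\in\Zd}g(x-v)g(v-y)\,g(x'-v)g(v-y')\le B\,g(x-y)\,g(x'-y').
\end{align}

\begin{prp}\label{prp:inverse}
Suppose that $\mu>\muc$, $\bar G_\mu\le K<\infty$ and $\lambda\le(BK)^{-2}$.
Then there is a $\Zd$-symmetric function $\Phi_\mu$ such that
\begin{align}\label{eq:Phibd}
|\Phi_\mu(x)-G_\mu(o)\delta(x)|\le\lambda B^2K^3g(x)^3,
\end{align}
and such that $F_\mu=\mu\delta-J+\frac\lambda2\Phi_\mu$ satisfies
$F_\mu*G_\mu=\delta$.
\end{prp}

\begin{proof}
Fix a finite $\Lambda$.  We have $G^t(x,y)\le Kg(x-y)$ for all $t\in T$, and
$aB^2K^2\le\frac13$.  The covariance matrix $G^0$ is positive definite, so we may
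define the matrices
\begin{align}
F_\Lambda=(G^0)^{-1},&&R^t=G^tF_\Lambda.
\end{align}
Then $R^0$ is the identity.  Multiplying \eqref{eq:LG} on the right by
$F_\Lambda$, we get
\begin{align}\label{eq:LR}
L^t\big[R^{t+s}(x,y)\big]=F_\Lambda(x,y)\qquad[t\in T].
\end{align}
Let $\rho^t(y)=\sum_ut_u\,g(u-y)^2$, so that $t_y\le\rho^t(y)$.  Let $M$ be the
smallest constant such that
\begin{align}\label{eq:M}
|R^t(x,y)-\delta_{x,y}|\le M\,g(x-y)\,\rho^t(y)\qquad[t\in T,\ x,y\in\Lambda].
\end{align}
It is finite.  Indeed, by \eqref{eq:corr} the left-hand side is at most a
$\Lambda$-dependent constant times $|t|$, and $g$ is positive.  We will show that
$M\le2K$.

\medskip\noindent\emph{Step 1: an equation for the increments of $R$.}
Fix $t\in T$ and $y\in\Lambda$.  The operator $L^t-L^0$ is multiplication by
\[
q(s,x)=m^{t+s}(x)-m^s(x)=t_x-\frac a2\big(G^s(x,x)-G^{t+s}(x,x)\big).
\]
By \eqref{eq:corr}, $0\le G^s(x,x)-G^{t+s}(x,x)\le K^2\rho^t(x)$.  Hence
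\begin{align}\label{eq:q}
|q(s,x)-t_x|\le\frac{aK^2}2\rho^t(x),&&|q(s,x)|\le\rho^t(x).
\end{align}
Consider the bounded function
\[
f(s,x)=R^s(x,y)-R^{t+s}(x,y)-t_yG^{t+s}(x,y).
\]
By \eqref{eq:LR} at $t=0$, we have
$L^t[R^s(x,y)]=F_\Lambda(x,y)+q(s,x)R^s(x,y)$.  When we subtract \eqref{eq:LR},
the unknown matrix $F_\Lambda$ cancels.  With \eqref{eq:LG}, this gives
\begin{align*}
(L^tf)(s,x)&=q(s,x)R^s(x,y)-t_y\delta_{x,y}\\
&=\big(q(s,x)-t_x\big)\delta_{x,y}+q(s,x)\big(R^s(x,y)-\delta_{x,y}\big).
\end{align*}

\noindent\emph{Step 2: the bound on $M$.}
By \eqref{eq:M} and \eqref{eq:q}, Lemma~\ref{lmm:comp} applies to $f$ with
\[
\alpha(x)=\frac{aK^2}2\rho^t(y)\,\delta_{x,y},\qquad
\beta(v,x)=M\rho^t(x)\,g(x-y)\,g(v-y)^2.
\]
It yields
\begin{align*}
|f(0,x)|&\le\frac{aK^3}2g(x-y)\,\rho^t(y)\\
&\quad+aK^2M\sum_z\rho^t(z)\,g(z-y)\sum_vg(x-v)\,g(v-z)\,g(v-y)^2.
\end{align*}
By \eqref{eq:conv}, the sum over $v$ is at most $Bg(x-y)g(z-y)$.  By
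\eqref{eq:conv} again, $\sum_z\rho^t(z)g(z-y)^2\le B\rho^t(y)$.  Therefore
\begin{align}\label{eq:key}
\big|\delta_{x,y}-R^t(x,y)-t_yG^t(x,y)\big|
 \le aK^2\Big(\frac K2+B^2M\Big)g(x-y)\,\rho^t(y).
\end{align}
This holds for all $t,x,y$, and $t_yG^t(x,y)\le Kg(x-y)\rho^t(y)$.  So the
definition of $M$ gives
\[
M\le K+aK^2\Big(\frac K2+B^2M\Big)\le\frac76K+\frac13M.
\]
As $M$ is finite, $M\le2K$.  The constant on the right-hand side of
\eqref{eq:key} is thus at most $3aB^2K^3=\lambda B^2K^3$.

\medskip\noindent\emph{Step 3: the bound on $F_\Lambda$.}
In \eqref{eq:key}, take $t_u=\tau\delta_{u,x}$, so that
$\rho^t(y)=\tau g(x-y)^2$.  Dividing by $\tau$ and letting $\tau\downarrow0$, we
find
\[
\Big|\partial_xR^t(x,y)\big|_{t=0}+G^0(x,x)\,\delta_{x,y}\Big|
 \le\lambda B^2K^3g(x-y)^3.
\]
On the other hand, \eqref{eq:LR} at $t=s=0$ says that
\[
F_\Lambda(x,y)=\Big(\mu+\frac a2G^0(x,x)\Big)\delta_{x,y}-J(x-y)
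 -a\,\partial_xR^t(x,y)\big|_{t=0}.
\]
Define $\Phi_\Lambda$ by
$F_\Lambda(x,y)=\mu\delta_{x,y}-J(x-y)+\frac\lambda2\Phi_\Lambda(x,y)$.  Since
$\frac a2+a=\frac\lambda2$ and $a\le\frac\lambda2$, the last two displays give
\begin{align}\label{eq:PhiL}
|\Phi_\Lambda(x,y)-G^0(x,x)\,\delta_{x,y}|\le\lambda B^2K^3g(x-y)^3.
\end{align}

\noindent\emph{Step 4: the infinite-volume limit.}
By \eqref{eq:PhiL}, there is a sequence $\Lambda\uparrow\Zd$ along which
$\Phi_\Lambda(o,v)$ converges for every $v$.  The limit $\Phi_\mu(v)$ obeys
\eqref{eq:Phibd}.  Since $J$ and $g^3$ are summable and $G^0\le K$, dominated
convergence turns $\sum_vF_\Lambda(o,v)G^0(v,x)=\delta_{o,x}$ into
$F_\mu*G_\mu=\delta$.  Both $F_\mu$ and $G_\mu$ are summable, and an inverse in
the convolution algebra $\ell^1(\Zd)$ is unique.  Hence $F_\mu$, and with it
$\Phi_\mu$, inherits the $\Zd$-symmetry of $G_\mu$.
\end{proof}

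\subsection{Bound on the two-point function}\label{ss:bound}
We write $\hat F(k)=\sum_xF(x)e^{ik\cdot x}$ for $k\in[-\pi,\pi]^d$.  The next
proposition does not involve the spin system, and we prove it at the end of this
subsection.

\begin{prp}\label{prp:Fourier}
Let $c_1,C_1>0$, and let $F:\Zd\to\mR$ be a $\Zd$-symmetric function such that,
for all $x\ne o$ and all $k$,
\begin{align}\label{eq:hyp}
|F(x)|\le C_1g(x)^3,&&\hat F(0)\ge0,&&\hat F(k)-\hat F(0)\ge c_1|k|^2.
\end{align}
Let
\begin{align}\label{eq:Q}
A_F=-\sum_x|x|^2F(x),&&
Q_F(x)=\int_{[-\pi,\pi]^d}\frac{e^{-ik\cdot x}}{\hat F(k)}
 \frac{\mathrm{d}k}{(2\pi)^d}.
\end{align}
Then $A_F\ge2dc_1$, and there is a $K_0=K_0(d,c_1,C_1)$ such that
$|Q_F|\le K_0\,g$.  If $\hat F(0)=0$, then also
\[
Q_F(x)=\frac{a_d}{A_F|x|^{d-2}}+O(|x|^{1-d}),
\]
with a constant that depends only on $d,c_1,C_1$.
\end{prp}

We now fix the constants.  The function $\sum_xJ(x)(1-\cos k\cdot x)$ is
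continuous, is positive for $k\ne0$ by (J3), and is asymptotic to
$\hat JV|k|^2/(2d)$ as $k\to0$.  So there is a $c_1>0$ such that it is at least
$2c_1|k|^2$ on $[-\pi,\pi]^d$.  Let $C_1=1+\sup_xJ(x)/g(x)^3$, let $K_0$ be given
by Proposition~\ref{prp:Fourier}, and let $K=2K_0$.  Choose $\lambda_0>0$ so that
\begin{align}\label{eq:lambda0}
\lambda_0\le(BK)^{-2},&&\lambda_0^2B^2K^3\le1,&&
\lambda_0^2B^2K^3\sum_x|x|^2g(x)^3\le c_1.
\end{align}

\begin{thm}\label{thm:bound}
If $\lambda\le\lambda_0$ and $\mu>\muc$, then $\bar G_\mu\le K_0$.  Moreover, the
function $F_\mu$ of Proposition~\ref{prp:inverse} satisfies \eqref{eq:hyp}, and
$G_\mu=Q_{F_\mu}$.
\end{thm}

\begin{proof}
First suppose that $\mu>\muc$ and $\bar G_\mu\le2K_0$.  Then
Proposition~\ref{prp:inverse} applies.  It gives $\hat F_\mu\hat G_\mu=1$, so
$G_\mu=Q_{F_\mu}$ and $\hat F_\mu(0)=1/\chi_\mu>0$.  It also gives
\[
|F_\mu(x)+J(x)|\le\lambda^2B^2K^3g(x)^3\qquad[x\ne o].
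\]
By \eqref{eq:lambda0}, it follows that $|F_\mu(x)|\le C_1g(x)^3$ for $x\ne o$ and
\[
\hat F_\mu(k)-\hat F_\mu(0)=-\sum_{x\ne o}F_\mu(x)(1-\cos k\cdot x)
 \ge2c_1|k|^2-c_1|k|^2.
\]
Thus \eqref{eq:hyp} holds, and Proposition~\ref{prp:Fourier} improves the assumed
bound to $\bar G_\mu\le K_0$.

Now let $\mu>\muc$ be arbitrary.  Choose $\mu_0>\mu_1>\dots>\mu_n=\mu$ with
$\mu_0>\hat J$ and with all gaps at most $2^{-d}/\chi_\mu$.  By
Lemma~\ref{lmm:basics}(i), $G_{\mu_0}\le Q_F$ for $F=\mu_0\delta-J$.  This $F$
satisfies \eqref{eq:hyp}, so $\bar G_{\mu_0}\le K_0$.  If
$\bar G_{\mu_{i-1}}\le K_0$, then $\bar G_{\mu_i}\le2K_0$ by
Lemma~\ref{lmm:basics}(ii) and $\chi_{\mu_i}\le\chi_\mu$.  The first paragraph
then gives $\bar G_{\mu_i}\le K_0$.  Induction completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:Fourier}]
In this proof, constants depend only on $d,c_1,C_1$, and
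$\partial=\partial/\partial k_1$.  Since $d\ge5$, we have $3(d-2)\ge2d-1$, and
therefore
\begin{align}\label{eq:moment}
\sum_x|x|^{d-3/2}|F(x)|\le C,&&d-\tfrac32\ge\tfrac72.
\end{align}
By symmetry, $\hat F(k)-\hat F(0)\sim A_F|k|^2/(2d)$ as $k\to0$, so
$2dc_1\le A_F\le C$.

We compare $F$ with $F_*=\hat F(0)\delta+A_F(\delta-D)$, where $D$ is the uniform
distribution on the $2d$ neighbors of $o$.  The Green function
$S=\sum_{n\ge0}D^{*n}$ of simple random walk satisfies
$S(x)=a_d|x|^{2-d}+O(|x|^{-d})$ \cite[Theorem~4.3.1]{ll10}.  Expanding
$1/\hat F_*$ in a geometric series shows that $0\le Q_{F_*}\le S/A_F$, with
$Q_{F_*}=S/A_F$ if $\hat F(0)=0$.  It therefore suffices to prove
\begin{align}\label{eq:goal}
|Q_F(x)-Q_{F_*}(x)|\le C(|x|\vee1)^{1-d}.
\end{align}
The difference is the inverse Fourier transform of
\[
u=\frac{\hat E}{\hat F\hat F_*},\qquad\text{where }E=F_*-F.
\]
We will show that $u$ has $d-1$ integrable derivatives.

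Let $P$ be either $\hat F$ or $\hat F_*$.  Then $P\ge c|k|^2$.  By symmetry and
\eqref{eq:moment}, $|\partial P|\le C|k|$, and $|\partial^jP|\le C$ for
$2\le j\le d-2$.  Next, $E$ is $\Zd$-symmetric and
$\sum_xE(x)=\sum_x|x|^2E(x)=0$, so
\[
\hat E(k)=\sum_{x\ne o}E(x)\,\psi(k\cdot x),\qquad
\psi(\theta)=\cos\theta-1+\tfrac12\theta^2.
\]
For $0\le j\le3$, we have $|\psi^{(j)}(\theta)|\le C|\theta|^{7/2-j}$ on $\mR$.
For $4\le j\le d-2$, the derivative $\partial^j\hat E$ is bounded.  Using
\eqref{eq:moment}, we conclude that
\begin{align}\label{eq:low}
\bigg|\frac{\partial^jP}P\bigg|\le C|k|^{-j},&&
\bigg|\frac{\partial^j\hat E}{\hat F\hat F_*}\bigg|\le C|k|^{-1/2-j}&&
[0\le j\le d-2].
\end{align}

For the derivative of order $d-1$, note that $|x_1^{d-1}F(x)|\le C|x|^{-d}$ for
$x\ne o$, so this function belongs to $\ell^{2d/(2d-1)}$.  By the
Hausdorff-Young inequality, the weak derivative $\partial^{d-1}\hat F$ has
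$L^{2d}$ norm at most $C$.  In particular, $\partial^{d-2}\hat F$ is absolutely
continuous on almost every line parallel to the $k_1$-axis.  The same is true of
$\partial^{d-2}u$, since almost every such line misses the origin.

On those lines, for $n\le d-1$, the product and quotient rules express
$\partial^nu$ as a linear combination of terms
\[
\frac{\partial^{j_0}\hat E}{\hat F\hat F_*}
 \prod_{i=1}^r\frac{\partial^{j_i}P_i}{P_i}
 \qquad\big[P_i\in\{\hat F,\hat F_*\},\ j_0+j_1+\dots+j_r=n\big].
\]
If every $j_i$ is at most $d-2$, we use \eqref{eq:low}.  Otherwise one index
equals $d-1$ and the others vanish, and the term is at most
$C(1+|\partial^{d-1}\hat F|)|k|^{-4}$.  Hence
\[
|\partial^nu|\le C|k|^{1/2-d}+C\big(1+|\partial^{d-1}\hat F|\big)|k|^{-4}
 \qquad[0\le n\le d-1].
\]
The first term is integrable.  So is the second, by H\"older's inequality,
because $|k|^{-4}\in L^{2d/(2d-1)}$ when $2d-1>8$.  Thus
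$\|\partial^nu\|_{L^1}\le C$ for all $n\le d-1$.

Integrating by parts in $k_1$, with no boundary terms by periodicity, we obtain
$|x_1|^n|Q_F(x)-Q_{F_*}(x)|\le C$ for $n=0$ and $n=d-1$.  By symmetry we may
assume $|x_1|\ge|x|/\sqrt d$, and \eqref{eq:goal} follows.
\end{proof}

\subsection{The linear Schwinger-Dyson equation and the critical point}
\label{ss:final}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0<\lambda\le\lambda_0$.  By Theorem~\ref{thm:bound},
Proposition~\ref{prp:inverse} applies to every $\mu>\muc$ with the same constant
$K$.  This proves \eqref{eq:Phi} and \eqref{eq:LSD}.

Summing \eqref{eq:LSD} over $x$ and using \eqref{eq:Phi}, we get
\begin{align}\label{eq:chi}
0<\frac1{\chi_\mu}=\hat F_\mu(0)=\mu-\hat J+\frac\lambda2G_\mu(o)+O(\lambda^2)
 \qquad[\mu>\muc].
\end{align}
Since $G_\mu(o)\le K_0$, this bounds $\mu$ from below, so $\muc$ is finite.  The
function $G_{\mu,\Lambda}$ is continuous in $\mu$ and monotone in both $\mu$ and
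$\Lambda$.  Exchanging two suprema, we see that $G_\mu(x)\uparrow G_{\muc}(x)$ as
$\mu\downarrow\muc$.  Taking this limit in \eqref{eq:chi} and using
Lemma~\ref{lmm:basics}(iii), we obtain \eqref{eq:muc}.

Finally, by \eqref{eq:Phi} there is a sequence $\mu_j\downarrow\muc$ along which
$F_{\mu_j}$ converges pointwise, and then in $\ell^1$ by dominated convergence.
The limit $F$ is $\Zd$-symmetric and satisfies \eqref{eq:hyp}, with
$\hat F(0)=\lim_j1/\chi_{\mu_j}=0$.  Since $1/\hat F_{\mu_j}(k)$ is bounded by
the integrable function $1/(c_1|k|^2)$, we have
\[
G_{\muc}(x)=\lim_{j\to\infty}Q_{F_{\mu_j}}(x)=Q_F(x).
\]
Proposition~\ref{prp:Fourier} now gives \eqref{eq:asy} with $A=A_F$.  For
$x\ne o$ we have $F(x)=-J(x)+O(\lambda^2)g(x)^3$, so $A=\hat JV+O(\lambda^2)$.
\end{proof}

\end{document}
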